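\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SymMac}{\mathrm{SymMac}}
\newcommand{\arc}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}

\title[Cyclic sieving and symmetry via noncrossing matchings]
{Cyclic Sieving for Plane Partitions and Symmetry via Noncrossing Matchings}
\author{Claude}
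\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rhoades proved that promotion of plane partitions in a box exhibits cyclic
sieving. Hopkins composed powers of promotion with transposition and with
transpose-complementation, and showed that the fixed points are counted by
evaluating the generating function for symmetric plane partitions at roots of
unity. His proof for transpose-complementation rests on several theorems about
dual canonical bases. We give an elementary proof of both of Hopkins's theorems,
and of Rhoades's theorem along the way. From noncrossing matchings we build a
space over $\CC(q)$ on which a finite group acts. At $q=0$ the traces count
fixed plane partitions, and at $q=1$ they are computed by a discrete Fourier
transform.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Plane partitions}

Fix positive integers $a$, $b$, $m$, and put $N\coloneqq a+b$ and
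$\zeta\coloneqq \mathrm{e}^{2\pi\mathrm{i}/N}$. Let $\PP^m(a\times b)$ be the set
of \emph{plane partitions} in an $a\times b\times m$ box: the $a\times b$
matrices $\pi$ with entries in $\{0,\dots,m\}$ whose rows and columns weakly
decrease. The \emph{size} $|\pi|$ is the sum of the entries. For a permutation
$g$ of $\PP^m(a\times b)$, write $\fix(g)$ for its number of fixed points.

\subsection{Promotion}

The \emph{toggle} at $(i,j)$ replaces the entry $\pi_{i,j}$ by
\[
\min(\pi_{i,j-1},\pi_{i-1,j})+\max(\pi_{i+1,j},\pi_{i,j+1})-\pi_{i,j}.
\]
Here positions above or to the left of the matrix count as $m$, and positions
below or to the right count as $0$. Let $\mathcal F_k$ be the product of the
commuting toggles with $j-i=k$. \emph{Promotion} is the operator
$\Pro\coloneqq\mathcal F_{b-1}\cdots\mathcal F_{2-a}\mathcal F_{1-a}$, where the
rightmost factor acts first.

\subsection{The sieving phenomenon}

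Reiner, Stanton, and White~\cite{RSW} gave the name \emph{cyclic sieving} to
formulas of the following kind.

\begin{Theorem}[Rhoades~\cite{Rhoades}]\label{thm:pro}
For all $k\in\mathbb Z$ we have
$\fix(\Pro^k)=\sum_{\pi\in\PP^m(a\times b)}\zeta^{k|\pi|}$.
\end{Theorem}

Rhoades showed that a lift of the long cycle acts as promotion on the dual
canonical basis of a representation of $\mathrm{GL}(N)$. Rush~\cite{RushGlobal}
found a shorter proof of that fact within the theory of global bases. Other
bases permuted in this way come from the geometric Satake
correspondence~\cite{FK} and from cluster duality~\cite{SW}.

\subsection{Symmetries of plane partitions}

\emph{Complementation} is given by $\Co(\pi)_{i,j}\coloneqq m-\pi_{a+1-i,b+1-j}$.
When $a=b=n$ there is also \emph{transposition},
$\Tp(\pi)_{i,j}\coloneqq\pi_{j,i}$. We assume $a=b=n$ whenever $\Tp$ appears.
The polynomial
\[
\SymMac(n,m;z)\coloneqq\sum_{\pi\in\PP^m(n\times n),\ \Tp(\pi)=\pi}z^{|\pi|}
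\]
has a product formula, conjectured by MacMahon and established
in~\cite{Andrews,Macdonald}, which we will not need. The two main results of
Hopkins~\cite{Hopkins} are as follows. (Both are trivial for $m=0$.)

\begin{Theorem}[{\cite[Theorem~1.7]{Hopkins}}]\label{thm:tr}
For all $k\in\mathbb Z$ we have
\[\fix\big(\Tp\cdot\Pro^k\big)=\SymMac\big(n,m;(-1)^k\big).\]
\end{Theorem}

\begin{Theorem}[{\cite[Theorem~1.8]{Hopkins}}]\label{thm:trco}
For all $k\in\mathbb Z$ we have
\[\fix\big(\Tp\cdot\Co\cdot\Pro^{n+k}\big)=\SymMac\big(n,m;\zeta^k\big).\]
\end{Theorem}

Hopkins reduces Theorem~\ref{thm:tr} to an enumeration of Proctor~\cite{Proctor}.
Theorem~\ref{thm:trco} is the deeper result. Its proof in~\cite{Hopkins} uses
Rhoades's theorem on the dual canonical basis, the behavior of that basis under
automorphisms of the quantum group~\cite{BZ,Lusztig}, and its unitriangularity
with respect to standard monomials~\cite{Brundan}. For recent progress on the
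conjectures in~\cite[Section~5]{Hopkins}, which we do not address,
see~\cite{HKP,RushQuiver}.

\subsection{A new proof of the sieving results}

Let $\Lambda\coloneqq\bigwedge^a\CC^N$. For a basis $u_1,\dots,u_N$ of $\CC^N$ and
$I=\{x_1<\dots<x_a\}\subseteq[N]\coloneqq\{1,\dots,N\}$, put
$u_I\coloneqq u_{x_1}\wedge\dots\wedge u_{x_a}$. The standard basis of $\CC^N$ is
$e_1,\dots,e_N$. Let $c(x)\coloneqq x+1$ (modulo $N$), let
$w_0(x)\coloneqq N+1-x$, and let $-I\coloneqq[N]\setminus I$. Define linear
operators on $\Lambda$ by
\[
\overline{\Pro}\,e_I\coloneqq e_{c(I)},\qquad
\overline{\Co}\,e_I\coloneqq e_{w_0(I)},\qquad
\overline{\Tp}\,e_I\coloneqq e_{-w_0(I)}.
\]
For a word $g$ in $\Pro^{\pm1}$, $\Co$, $\Tp$, let $\bar g$ be the same word in
these operators. Finally, let $U\subseteq\Lambda^{\otimes m}$ be the span of the
tensors $(v_1\wedge\dots\wedge v_a)^{\otimes m}$ with $v_1,\dots,v_a\in\CC^N$.

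\begin{Theorem}\label{thm:trace}
For every such word $g$, the operator $\bar g^{\otimes m}$ preserves $U$, and
\[\fix(g)=\tr_U\big(\bar g^{\otimes m}\big).\]
\end{Theorem}

This identity is what canonical bases supply in~\cite{Hopkins}. Our contribution
is a direct proof of it, in Section~\ref{sec:match}, in which the calculations
involve only two adjacent columns of a tableau at a time.
Sections~\ref{sec:trco} and~\ref{sec:tr} evaluate the traces and deduce
Theorems~\ref{thm:pro}--\ref{thm:trco}. We assume only linear algebra and the
Bender--Knuth involutions. The proof is not bijective, and it does not recover
the finer statements about canonical bases in~\cite{Hopkins,Rhoades}.

The closest earlier work is by Westbury~\cite{WestburyInterp}. We take from him
the idea of joining promotion to the long cycle by a family of operators of
finite order, whose trace is then constant. He carried this out for
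\emph{standard} rectangular tableaux, using cactus groups and seminormal
representations of Hecke algebras. We use a different family, which covers
semistandard tableaux and on which $\Co$ and $\Tp$ act visibly.
Remarks~\ref{rem:sources} and~\ref{rem:kuperberg} record our other sources.

\section{Promotion and noncrossing matchings}\label{sec:match}

In this section we prove Theorem~\ref{thm:trace}.

\subsection{Background on tableaux and standard monomials}\label{sec:background}

A \emph{filling} is a sequence $S=(I_1|\cdots|I_m)$ of $a$-element subsets of
$[N]$, drawn as increasing columns. It is a \emph{tableau} if its rows weakly
increase. Let $\TT$ be the set of tableaux. Put
\[
s\coloneqq b+\tfrac{a+1}{2},\qquad |I|\coloneqq\sum_{x\in I}(s-x),\qquad
|S|\coloneqq|I_1|+\dots+|I_m|,
\]
\[
\Co(S)\coloneqq(w_0I_m|\cdots|w_0I_1),\qquad
\Tp(S)\coloneqq({-w_0I_1}|\cdots|{-w_0I_m}).
\]
(We write cardinalities with $\#$.) For $1\le t<N$, an entry $t$ or $t+1$ of a
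tableau is \emph{free} if the other of these two letters is absent from its
column. The free entries of each row form a run $t^\alpha(t+1)^\beta$, and the
\emph{Bender--Knuth involution}~\cite{BK} $\BK_t\colon\TT\to\TT$ changes each run
to $t^\beta(t+1)^\alpha$. We identify $\PP^m(a\times b)$ with $\TT$ by the
classical bijection. As we check in Appendix~\ref{sec:appendix}, it respects
size, $\Co$ and $\Tp$, and it gives $\Pro=\BK_1\BK_2\cdots\BK_{N-1}$.

Given a basis $u_1,\dots,u_N$ of $\CC^N$, the tensors
$u_S\coloneqq u_{I_1}\otimes\dots\otimes u_{I_m}$ form a basis of
$\Lambda^{\otimes m}$. For $T\in\TT$, the \emph{standard monomial} $M(T)\in U^*$
is the functional which extracts the coefficient of $u_T$. We recall why the
$M(T)$ are linearly independent. If $v_i=\sum_xy_{x,i}u_x$, then the value of
$M(T)$ at $(v_1\wedge\dots\wedge v_a)^{\otimes m}$ is the product of the maximal
minors of $(y_{x,i})$ indexed by the columns of $T$. In the lexicographic order
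with $y_{1,1}>y_{1,2}>\dots>y_{N,a}$, each minor leads with its diagonal term. So
the product leads with $\prod_{i,j}y_{T_{i,j},i}$, and this monomial determines
each row of $T$. Hence
\begin{equation}\label{eq:lower}
\dim U\ge\#\TT.
\end{equation}

\subsection{Matching vectors and their symmetries}

Let $F$ be the vector space over $\CC(q)$ with the fillings as a basis. We write
$w(S)$ for the coefficient of $S$ in $w\in F$, and $O(q^r)$ for a scalar, vector
or matrix whose entries have order at least $r$ at $q=0$.

Fix $1\le j<m$. Choose all columns other than $j$ and $j+1$, a set
$C\subseteq[N]$, and $a-\#C$ disjoint pairs (\emph{arcs}) in $[N]\setminus C$. The
arcs must be \emph{noncrossing}: no two arcs $\{x,y\}$, $\{x',y'\}$ have
$x<x'<y<y'$. These choices define the \emph{$j$-matching vector} whose columns
$j$ and $j+1$ are
\[
(C|C)\prod_{\text{arcs }x<y}\arc{x,y},\qquad\text{where}\quad
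\arc{x,y}\coloneqq(x|y)+q\,(y|x).
\]
The product is expanded by the rule $(X|Y)(X'|Y')=(X\cup X'|Y\cup Y')$. We say
that the arc is \emph{reversed} in the terms that use $(y|x)$. Let $W_j$ be the
span of the $j$-matching vectors, and put
\[
W\coloneqq W_1\cap\dots\cap W_{m-1}\qquad(W\coloneqq F\text{ if }m=1).
\]

A $j$-matching vector $v$ equals $L(v)+O(q)$, where $L(v)$ is its term with no
reversed arc. By the usual matching of parentheses, $v\mapsto L(v)$ is a
bijection onto the fillings whose columns $j$ and $j+1$ form a two-column
tableau. In particular the $L(v)$ are distinct. So if $w=\sum_v\gamma_vv$ is a
sum over some set of $j$-matching vectors, then
\begin{equation}\label{eq:lead}
w(L(v))=O(q^r)\text{ for all these }v
\quad\Longrightarrow\quad
\gamma_v=w(L(v))+O(q^{r+1})\text{ for all these }v.
\end{equation}
Indeed, the matrix taking the $\gamma_v$ to the $w(L(v))$ is $\mathrm{Id}+O(q)$,
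and hence so is its inverse.

Extend $\Co$ and $\Tp$ linearly to $F$. Define two more operators on $F$ by
\begin{align*}
\rho(S)&\coloneqq q^{h(S)}\,c(S),
&h(S)&\coloneqq\sum_{j\colon N\in I_j}(2j-m-1),\\
f(S)&\coloneqq\sum_{l\colon\epsilon_l=1}q^{\epsilon_{l+1}+\dots+\epsilon_m}S^{(l)},
&\epsilon_l&\coloneqq\#(I_l\cap\{1\})-\#(I_l\cap\{2\}).
\end{align*}
Here $c$ is applied to every column, and $S^{(l)}$ is $S$ with the $1$ in column
$l$ changed to a $2$.

\begin{Lemma}\label{lem:stable}
The operators $\rho$, $\Co$, $\Tp$ generate a finite group. This group and the
operator $f$ preserve $W$.
\end{Lemma}

\begin{proof}
During $N$ applications of $c$, each entry equals $N$ exactly once. Since
$\sum_{j=1}^m(2j-m-1)=0$, we get $\rho^N=1$. We also have
$h(\Co\,S)=h(\Tp\,S)=-h(c^{-1}S)$, so the commuting involutions $\Co$ and $\Tp$
both conjugate $\rho$ to $\rho^{-1}$. Thus the group is finite.

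Let $v$ be a $j$-matching vector. Both $\Co$ and $\Tp$ turn each factor
$\arc{x,y}$ into $\arc{w_0y,w_0x}$. So $\Co(v)$ is an $(m-j)$-matching vector and
$\Tp(v)$ is a $j$-matching vector.

Next, $\rho(v)$ is a power of $q$ times the $j$-matching vector with all its
data rotated by $c$. If $N$ is on no arc, this holds because $h$ is constant on
the terms of $v$. If $\{x,N\}$ is an arc, then $h$ is larger by $2$ on the terms
where this arc is not reversed. Up to a common power of $q$, the factor
$\arc{x,N}$ therefore becomes $q^2(x+1|1)+q(1|x+1)=q\arc{1,x+1}$.

Finally consider $f(v)$. Since $\epsilon_j+\epsilon_{j+1}$ is constant on the
terms of $v$, each index $l\ne j,j+1$ contributes a multiple of a $j$-matching
vector. The indices $j$ and $j+1$ act as they do for $m=2$, up to a common power
of $q$. So let $m=2$. If $1$ is in neither column, or $2$ is in both, then
$f(v)=0$. Otherwise the factors of $v$ that involve $1$ or $2$ take one of five
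forms, on which $f$ acts by
\begin{gather*}
(1|1)\mapsto\arc{1,2},\qquad
\arc{1,y}\mapsto\arc{2,y},\qquad
(1|1)\arc{2,y}\mapsto(2|2)\arc{1,y},\\
\arc{1,2}\mapsto(q^{-1}+q)(2|2),\qquad
\arc{1,y}\arc{2,x}\mapsto(2|2)\arc{x,y},
\end{gather*}
where $y>2$, and $2<x<y$ in the last case. For instance, in the last case $f$
kills $(12|xy)$ and $(xy|12)$, and sends $q(1x|2y)+q(2y|1x)$ to
$(2x|2y)+q(2y|2x)$. In each case the arcs remain noncrossing.
\end{proof}

\subsection{Behavior at $q=0$ and $q=1$}

For $q_0\in\CC$, let $W|_{q_0}$ be the complex vector space of values at $q=q_0$
of those vectors in $W$ which have no pole there. \emph{Some basis of $W$
specializes to a basis of $W|_{q_0}$.} To see this, write any basis as the rows
of a matrix, choose a maximal minor of least order at $q_0$, and multiply on the
left by the inverse of that submatrix. The new matrix contains an identity
submatrix, and by Cramer's rule it has no pole at $q_0$. Its rows are the
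required basis, since the coordinates of $w\in W$ in this basis are among the
coefficients $w(S)$.

Thus $\dim W|_{q_0}=\dim W$. Also, an operator on $F$ which preserves $W$ and has
no pole at $q=1$ induces an operator on $W|_1$, and its trace on $W$ specializes
to the trace on $W|_1$.

At $q=1$ we identify a filling $S$ with $e_S\in\Lambda^{\otimes m}$. Then $\rho$
becomes $\overline{\Pro}{}^{\otimes m}$. The operator $\overline{\Pro}$ is the
action on $\Lambda$ of the matrix $\chi\in\mathrm{GL}(N)$ given by
\[
\chi e_x\coloneqq e_{x+1}\quad(x<N),\qquad \chi e_N\coloneqq(-1)^{a-1}e_1.
\]

\begin{Lemma}\label{lem:limits}
We have $W|_0=\CC\TT$ and $W|_1=U$. For any basis of $\CC^N$, the standard
monomials form a basis of $U^*$.
\end{Lemma}

\begin{proof}
By \eqref{eq:lead} with $r=0$, any two adjacent columns of a filling in the
support of $W|_0$ form a tableau. So $W|_0\subseteq\CC\TT$.

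At $q=1$ the operator $f$ is the Lie algebra action of the matrix unit $E_{2,1}$
on $\Lambda^{\otimes m}$. Conjugating by powers of $\chi$ and using
Lemma~\ref{lem:stable}, we see that $W|_1$ is stable under
$E_{2,1},\dots,E_{N,N-1}$ and $E_{1,N}$. These generate $\mathfrak{sl}_N$, so
$W|_1$ is stable under $\mathrm{SL}(N)$. It contains
$(e_1\wedge\dots\wedge e_a)^{\otimes m}$, which for each $j$ is a $j$-matching
vector without arcs. Hence $U\subseteq W|_1$. With \eqref{eq:lower} we obtain
\[
\#\TT\le\dim U\le\dim W|_1=\dim W|_0\le\#\TT,
\]
and equality holds throughout.
\end{proof}

It remains to recognize $\rho$ at $q=0$, where its matrix on $F$ has poles. A
\emph{flip} $S\to S'$ consists of the filling $S=L(v)$, for a $j$-matching vector
$v$ with an arc $\{x,N\}$, and the term $S'$ of $v$ in which only this arc is
reversed. A flip moves an $N$ from column $j+1$ to column $j$, so it adds one to
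\[
d(S)\coloneqq\#\{(l,l')\colon l<l',\ N\in I_l,\ N\notin I_{l'}\}.
\]

\begin{Lemma}\label{lem:order}
Let $w\in W$ have no pole at $q=0$. Then $q^{-d(S)}w(S)$ has no pole at $q=0$ for
any filling $S$, and its value there is unchanged by flips.
\end{Lemma}

\begin{proof}
We show by induction on $d=d(S')$ that $w(S')=O(q^d)$, and that
$w(S')=q\,w(S)+O(q^{d+1})$ for each flip $S\to S'$. For $d=0$ there is nothing to
prove. For $d>0$, take any $j$ such that $S'$ has an $N$ in column $j$ but not in
column $j+1$.

Expand $w=\sum_v\gamma_vv$ in $j$-matching vectors. The terms of a given $v$ agree
outside columns $j$ and $j+1$, and have the same union and intersection of these
two columns. Keep only the $v$ for which these data are those of $S'$. This
changes neither $w(S')$ nor $w(L(v))$ for any $v$ that is kept. Each such $v$ has
an arc ending at $N$, and $d(L(v))=d-1$. By induction and \eqref{eq:lead},
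\[
\gamma_v=w(L(v))+O(q^d)=O(q^{d-1}).
\]
The coefficient $v(S')$ is $q$ if $L(v)\to S'$ is a flip, and is $O(q^2)$
otherwise. The first case occurs for at most one $v$. Indeed, the partner of $N$
must be the least $x$ such that $S'$ has more entries $\le x$ in column $j+1$
than in column $j$, and $x$ determines $L(v)$. Both claims now follow from
$w(S')=\sum_v\gamma_vv(S')$.
\end{proof}

\begin{Lemma}\label{lem:flips}
For each $T\in\TT$, a sequence of flips leads from $T$ to $c^{-1}(\Pro\,T)$.
\end{Lemma}

\begin{proof}
Put $T_N\coloneqq T$ and $T_t\coloneqq\BK_t(T_{t+1})$, so that $T_1=\Pro\,T$. Form
$S_t$ from $T_t$ by renaming the letter $t$ as $N$ and lowering all larger
letters by one. Then $S_N=T$ and $S_1=c^{-1}(\Pro\,T)$.

Compare $S_{t+1}$ with $S_t$, leaving the renamed entries in their cells. A
column of $T_{t+1}$ with both or neither of $t$, $t+1$ gives the same set in
$S_{t+1}$ as in $S_t$. A run of free entries reads $t^\alpha N^\beta$ in $S_{t+1}$
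and $N^\beta t^\alpha$ in $S_t$. So we can pass from $S_{t+1}$ to $S_t$ by
exchanges $tN\mapsto Nt$ in adjacent cells of these runs.

Consider one such exchange. The entries above the two cells are less than $t$
and form a two-column tableau. The entries below them lie strictly between $t$
and $N$ and also form a two-column tableau. The noncrossing matchings of these
two tableaux, together with the arc $\{t,N\}$, make a noncrossing matching. The
exchange reverses only that arc, so it is a flip.
\end{proof}

\begin{Example}
For $a=b=2$ and $m=4$, one such sequence is
\[
T=(13|14|34|34)\to(14|13|34|34)\to(14|34|13|34)\to(14|34|34|13).
\]
Applying $c$ to the last filling gives $\Pro\,T=(12|14|14|24)$. The three flips
contribute $q^3$ in Lemma~\ref{lem:order}, and $\rho$ cancels this factor because
the last filling has $h=-3$.
\end{Example}

\subsection{Proof of the trace formula}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
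Let $T\in\TT$ contain $r$ copies of $N$, and put $S\coloneqq c^{-1}(\Pro\,T)$. The
letter $N$ occupies the last $r$ columns of $T$ and the first $r$ columns of $S$.
So $d(T)=0$ and $d(S)=r(m-r)=-h(S)$. For $w\in W$ with no pole at $q=0$,
Lemmas~\ref{lem:order} and~\ref{lem:flips} give
\begin{equation}\label{eq:rho}
(\rho w)(\Pro\,T)=q^{-d(S)}w(S)=w(T)+O(q).
\end{equation}

By Lemma~\ref{lem:limits}, $W$ has a basis of vectors $w_T=T+O(q)$ with
$T\in\TT$. The square matrix $(w_T(T'))_{T,T'\in\TT}$ is $\mathrm{Id}+O(q)$. Thus
\eqref{eq:rho} shows that the matrix of $\rho$ in this basis is the permutation
matrix of $\Pro$ plus $O(q)$. The corresponding statement holds for $\Co$ and
$\Tp$, since they permute the fillings and preserve $\TT$. Therefore, if $g_q$ is
the word $g$ with $\Pro$ replaced by $\rho$, then
\[
\tr_W(g_q)=\fix(g)+O(q).
\]
But $g_q$ has finite order by Lemma~\ref{lem:stable}. Its trace is a sum of roots
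of unity, so it is the constant $\fix(g)$.

Now put $q=1$. Then $W$ becomes $U$, and $g_q$ becomes $\bar g^{\otimes m}$,
possibly composed with the reversal of the tensor factors. That reversal fixes
$U$ pointwise.
\end{proof}

\begin{Remark}\label{rem:sources}
The construction was guided by known ideas, although the proof does not depend
on the following references. Up to conventions, matching vectors are the
Temperley--Lieb invariants of quantum $\mathfrak{sl}_2$~\cite{FKh}. The space $W$
is modeled on the invariants of quantum $\mathfrak{sl}_m$, and $f$ on the
commuting action in quantum skew Howe duality~\cite{CKM}. Rotation of invariant
tensors is related to promotion in~\cite{FK,WestburyInv}; for noncrossing
matchings the relation is due to White (see~\cite{PPR}). Flips are crystal
operators on binary matrices~\cite{vL}, and Lemma~\ref{lem:flips} is a form of
the description of promotion by raising operators in~\cite{PRW}. That quantum
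straightening degenerates at $q=0$ to a tableau algorithm was shown by Leclerc
and Thibon~\cite{LT}.
\end{Remark}

\section{Promotion and transpose-complementation}\label{sec:trco}

In this section we prove Theorems~\ref{thm:pro} and~\ref{thm:trco}. The following
consequence of Theorem~\ref{thm:trace} reduces both to a calculation in $\Lambda$
which does not involve $m$.

\begin{Corollary}\label{cor:monomial}
Let $\sigma$ be the identity or $\Tp$, the latter acting on a column by
$I\mapsto-w_0(I)$. Suppose that for some basis $u_1,\dots,u_N$ of $\CC^N$ and
some $z\in\CC$ we have $\bar g\,u_I=z^{|I|}u_{\sigma(I)}$ for all $I$. Then
\[\fix(g)=\sum_{T\in\TT,\ \sigma(T)=T}z^{|T|}.\]
\end{Corollary}

\begin{proof}
We have $M(\sigma T)\circ\bar g^{\otimes m}=z^{|T|}M(T)$. By
Lemma~\ref{lem:limits} the $M(T)$ form a basis of $U^*$, so the displayed sum is
$\tr_U(\bar g^{\otimes m})$.
\end{proof}

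We use the Fourier basis
\[
u_x\coloneqq\sum_{p=1}^N\xi_x^{-p}e_p,\qquad
\xi_x\coloneqq\mathrm{e}^{2\pi\mathrm{i}(s-x)/N}\qquad(x\in[N]).
\]
The $\xi_x$ are the $N$ distinct solutions of $\xi^N=(-1)^{a-1}$. So
$\chi u_x=\xi_xu_x$, and
\begin{equation}\label{eq:eigen}
\overline{\Pro}\,u_I=\zeta^{|I|}u_I.
\end{equation}
Theorem~\ref{thm:pro} follows from Corollary~\ref{cor:monomial} with $\sigma$ the
identity.

From now on $a=b=n$. Let $\theta\coloneqq\overline{\Tp}\cdot\overline{\Co}$, so
that $\theta e_I=e_{-I}$. For $A\in\mathrm{GL}(N)$, Jacobi's identity for
complementary minors~\cite[Section~0.8.4]{HJ} reads
\[
\det(A_{-K,-J})=(-1)^{\sum J+\sum K}\det(A)\det\big((A^{-1})_{J,K}\big),
\]
where the subscripts are sets of rows and columns. Letting matrices act on
$\Lambda$, this says that
\begin{equation}\label{eq:jacobi}
\theta A=\det(A)\,A^\sharp\theta,\qquad\text{where}\quad
A^\sharp_{p,x}\coloneqq(-1)^{p+x}(A^{-1})_{x,p}.
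\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trco}]
Let $A$ be the matrix with columns $u_1,\dots,u_N$, so that
$(A^{-1})_{x,p}=\xi_x^p/N$. Since $2s=3n+1$, we have $\xi_x\xi_{w_0(x)}=-1$.
Hence $A^\sharp e_x=(-1)^xu_{w_0(x)}/N$. Applying \eqref{eq:jacobi} to $e_I$ gives
\[
\theta u_I=\kappa\,(-1)^{|I|}u_{-w_0(I)}
\]
for a constant $\kappa$ independent of $I$.

To find $\kappa$, take $J=\{n+1,\dots,2n\}$, for which $|J|=0$ and $-w_0(J)=J$.
Then $\theta u_J=\kappa u_J$ and $\overline{\Pro}{}^nu_J=u_J$. The permutation
matrices $\theta$ and $\overline{\Pro}{}^n$ both send $e_{[n]}$ to $e_J$. So the
coefficients of $e_J$ in $\kappa u_J$ and in $u_J$ both equal the coefficient of
$e_{[n]}$ in $u_J$. This is $\det(\xi_x^{-p})_{p\in[n],\,x\in J}$, which is nonzero
by Vandermonde's formula. Thus $\kappa=1$.

By \eqref{eq:eigen} and $\zeta^n=-1$ we conclude that
\[
\theta\,\overline{\Pro}{}^{n+k}u_I=\zeta^{k|I|}u_{-w_0(I)}.
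\]
Corollary~\ref{cor:monomial} with $\sigma=\Tp$ and $z=\zeta^k$ finishes the proof.
\end{proof}

\begin{Remark}\label{rem:kuperberg}
Computing traces of plane partition symmetries on standard monomials is the
method of Stembridge~\cite{Stembridge} and Kuperberg~\cite{Kuperberg}, and
Kuperberg realized transposition by a Hodge star. Hopkins also reduces to their
computation, by diagonalizing a conjugate of a multiple of $\chi$ inside the
symplectic group. The Fourier basis makes that step explicit. For its role in
the geometry of the cyclic shift, see Karp~\cite{Karp}.
\end{Remark}

\section{Promotion and transposition}\label{sec:tr}

\begin{proof}[Proof of Theorem~\ref{thm:tr}]
Conjugation by $\Tp$ exchanges $\mathcal F_k$ and $\mathcal F_{-k}$, and so inverts
$\Pro$. Hence the conjugacy class of $\Tp\cdot\Pro^k$ depends only on the parity
of $k$. The case $k=0$ is the definition of $\SymMac$. By Theorem~\ref{thm:trco}
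with $k=-n$, it remains to show that $\fix(\Tp\cdot\Pro)=\fix(\Tp\cdot\Co)$.

Define an involution $P\in\mathrm{GL}(N)$ by $Pe_x=e_{N-x}$ for $x<N$ and
$Pe_N=(-1)^{n-1}e_N$. Whether or not $N\in I$, we have
$Pe_I=(-1)^{\binom n2}e_{w_0c(I)}$. So
$\overline{\Tp}\cdot\overline{\Pro}=\pm\theta P$ on $\Lambda$. The $N\times N$
matrix
\[
Q\coloneqq\tfrac{1+\mathrm{i}}2\,\mathrm{Id}+\tfrac{1-\mathrm{i}}2\,P
\]
satisfies $Q^2=P$. It is symmetric, and $Q_{p,x}=0$ when $p+x$ is odd, so
$Q^\sharp=Q^{-1}$. By \eqref{eq:jacobi},
\[
\overline{\Tp}\cdot\overline{\Pro}=\pm\theta Q^2=\pm\det(Q)\,Q^{-1}\theta Q.
\]
Since $\mathrm{GL}(N)$ preserves $U$, Theorem~\ref{thm:trace} gives
$\fix(\Tp\cdot\Pro)=(\pm\det Q)^m\fix(\Tp\cdot\Co)$. Both counts are nonnegative
and $\det Q$ has absolute value $1$, so they are equal.
\end{proof}

\appendix
\section{Plane partitions and semistandard tableaux}\label{sec:appendix}

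We verify the dictionary used in Section~\ref{sec:background}. The statement
about toggles is due to Kirillov and Berenstein~\cite{KB}; our conventions agree
with~\cite[Appendix~A]{Hopkins}.

\begin{Proposition}
The rule $T_{i,l}\coloneqq i+\#\{j\in[b]\colon\pi_{i,j}<l\}$ defines a bijection
$\PP^m(a\times b)\to\TT$. It respects size, $\Co$ and $\Tp$, and it carries
$\mathcal F_{b-t}$ to $\BK_t$.
\end{Proposition}

\begin{proof}
A plane partition is the same as the chain of Young diagrams
$Y_1\supseteq\dots\supseteq Y_m$, where
$Y_l\coloneqq\{(i,j)\colon\pi_{i,j}\ge l\}$. Walk along the boundary of $Y_l$ from
the northeast to the southwest corner of the $a\times b$ rectangle. Column $I_l$
of $T$ lists the positions of the vertical steps. The diagrams are nested
exactly when the rows of $T$ weakly increase, so we have a bijection. It
respects size because $\#Y_l=\sum_i(b+i-T_{i,l})=|I_l|$. Complementation reverses
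each walk and the order of the walks. Transposition reverses each walk and
exchanges vertical with horizontal steps. This gives the formulas for $\Co$
and $\Tp$.

Inversely, $\pi_{i,j}$ is the number of entries $\le b+i-j$ in row $i$ of $T$, for
$0\le j\le b+1$. Fix $t$ and $i$, and put $j=b+i-t$. If $j\notin[b]$, then the
number of entries $\le t$ in row $i$ is the same for all tableaux. Suppose that
$j\in[b]$. The entry $T_{i,l}$ is free exactly when it lies in $\{t,t+1\}$, any
entry above it is less than $t$, and any entry below it exceeds $t+1$. That is,
\[
\max(\pi_{i,j+1},\pi_{i+1,j})<l\le\min(\pi_{i,j-1},\pi_{i-1,j}).
\]
The free entries equal to $t$ are those with $l\le\pi_{i,j}$. Exchanging the
numbers of free $t$'s and free $(t+1)$'s in row $i$ is therefore the toggle
at $(i,j)$.
\end{proof}

\end{document}
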